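\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Extreme Equilibria without Regularity:\\ The Exact Scope for Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Rudov, Sandomirskiy, and Yariv (2026) proved that a regular Nash equilibrium is an extreme correlated equilibrium exactly when at most two agents randomize. We remove the regularity assumption. For arbitrary support sizes and numbers of best responses, we determine the least possible dimension of the face of the correlated equilibrium polytope that carries a Nash equilibrium. With $k\ge3$ randomizing agents and $q$ unused best responses, this dimension is at least $2^{k-1}-k-q$ in every finite game, and the bound is sharp. We also find the exact threshold for Pareto improvability: randomization by $k\ge 3$ agents guarantees it in generic $n$-agent games if and only if $n\le 2^k-2k-1$.

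\section{Introduction}

A mediator can steer play to any point of the polytope of correlated equilibria. Whether she can improve on a given Nash equilibrium depends on where that equilibrium sits. An extreme point is the unique optimum of some linear objective. A point inside a face of positive dimension can be improved for almost every linear objective, and the dimension of the face counts the independent directions in which it can be moved both ways.

Rudov, Sandomirskiy, and Yariv (2026), henceforth RSY, show that a regular equilibrium is extreme precisely when it has at most two randomizing agents. Regularity holds in generic games, but it can be hard to verify, and it may fail when payoff ties are built into a model. This paper treats all Nash equilibria of all finite games and obtains the optimal lower bound on the dimension.

For an illustration, let three agents mix over all of their $4$, $2$, and $2$ actions. There are $16$ action profiles. The binding incentive constraints and the normalization give $17$ equations, so counting constraints yields nothing. No regular equilibrium has this support. Yet the equilibrium is never extreme. The first agent has three free probabilities and needs to keep only two opponents indifferent, so she can move on her own. Slack thus has two sources: a surplus of action profiles over constraints, and unilateral moves. We show that these two sources, with one explicit correction, account for all the slack that can be guaranteed.

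\paragraph{Arbitrary Equilibria} Section~\ref{sec:main} gives a formula for the least dimension in terms of the support sizes and the numbers of pure best responses. Almost every game with the given equilibrium and best responses attains it. The formula implies that an equilibrium with $k\ge 3$ randomizing agents can be extreme only if at least $2^{k-1}-k$ best responses go unused. If all best responses are used, an equilibrium is extreme if and only if it is regular and at most two agents randomize.

\paragraph{Generic Games and Pareto Improvability} For generic $n$-agent games, RSY compute the dimension exactly when $k\ge12$, and they obtain a Pareto improvement when $k\ge 8+\log_2 n$. Section~\ref{sec:pareto} computes the dimension for all $k\ge3$ and decides, for every such support, whether a Pareto improvement is guaranteed. The exact condition in terms of $k$ is $n\le 2^k-2k-1$.

\subsection*{Related literature}

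Correlated equilibrium is due to Aumann (1974). Cripps (1995), Evangelista and Raghavan (1996), and Canovas, Hansen, and Jaumard (1999) study extremality of Nash equilibria with two agents. Nau, Canovas, and Hansen (2004) place Nash equilibria on the boundary of the polytope. The closest work is RSY, from whom we take the question, the tangent-space formulation, and the constraint count. They note that their proof of non-extremality needs only quasi-strictness and the inequality~\eqref{eq:polygon} below. We assume neither. Sandomirskiy and Wincelberg (2026) study quasi-strict equilibria that are extreme among coarse correlated equilibria. Draisma, Hoyer, and Portakal (2026) study the dimension of the whole polytope in generic games.

Our main task is to compute the generic rank of a structured linear map. Stratifying by the rank of a generic solution follows Schofield (1992), and the differentiation step in Lemma~\ref{lm:reduction} is a classical device going back to Flanders (1962). Derksen, Makam, and Zuiddam (2022) encounter special cases of a closely related rank problem. After a reduction to two agents, we arrive at a problem studied by Gesmundo, Lysikov, and Steffan (2024). The rank formula behind our correction term is theirs, as is its proof by the castling transform of Sato and Kimura (1977). They conjecture maximal rank in the cases they leave open. We need those cases and prove them in Lemma~\ref{lm:bridge}. The multipliers in Appendix~\ref{app:payoff} are a variant of the dual vectors of Myerson (1997).

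\section{Model}

There are $n\ge2$ agents. Agent $i$ has a finite action set $A_i$ and a utility $u_i\colon A\to\R$, where $A=\prod_iA_i$. Functions on $A$ are extended linearly to signed measures. For $c,c'\in A_i$, put
\[
g_{i,c,c'}(a)=\one_{a_i=c}\,\big(u_i(c,a_{-i})-u_i(c',a_{-i})\big).
\]
A distribution $\mu$ on $A$ is a correlated equilibrium if $g_{i,c,c'}(\mu)\ge0$ for all $i,c,c'$. Nash equilibria are the correlated equilibria that are product distributions. For a Nash equilibrium $\nu$, let $d(\nu)$ be the dimension of the smallest face of the correlated equilibrium polytope containing it. The equilibrium is \textbf{extreme} if $d(\nu)=0$.

Let $S_i$ be the support of $\nu_i$, let $S=\prod_iS_i$, and let $B_i\supseteq S_i$ be the set of pure best responses to $\nu_{-i}$. We write
\[
m_i=|S_i|,\qquad b_i=|B_i|,\qquad M=\prod_im_i,\qquad M_i=M/m_i .
\]
The number of randomizing agents is $k=|\{i\colon m_i\ge2\}|$, and the number of unused best responses is $q=\sum_i(b_i-m_i)$. The equilibrium is \textbf{quasi-strict} if $q=0$. It is \textbf{regular} if, in addition, the $\sum_i(m_i-1)$ indifference conditions on the support have an invertible Jacobian with respect to the $\sum_i(m_i-1)$ free probabilities.

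A property is \textbf{generic} if it holds on an open dense set whose complement is null. In a generic game all equilibria are regular (Harsanyi, 1973). Agent $i$'s indifference conditions do not involve her own probabilities, so a regular equilibrium satisfies what RSY call the \textbf{polygon inequality}:
\begin{equation}\label{eq:polygon}
m_i-1\le\sum_{j\ne i}(m_j-1)\qquad\text{for all }i.
\end{equation}

\section{A Characterization without Regularity}\label{sec:main}

The two sources of slack are measured by
\[
Q(m,b)=M-1-\sum_im_i(b_i-1),\qquad
E(m,b)=\max_i\Big(m_i-1-\sum_{j\ne i}(b_j-1)\Big)^+,
\]
where $x^+=\max\{x,0\}$. A correction is needed because the constraints of two agents can be linearly dependent for all payoffs.

Given an integer $N\ge2$, define
\[
z_0=0,\qquad z_1=1,\qquad z_{p+1}=Nz_p-z_{p-1},\qquad Z_p=(z_p,z_{p+1}).
\]
Call an ordered pair $(i,j)$ of distinct agents \textbf{exceptional} if $N=M/(m_im_j)$ is at least $2$ and
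\begin{equation}\label{eq:exceptional}
(M_i-b_i,\ m_j-1)=\alpha Z_p+\alpha'Z_{p+1},\qquad (b_j-1,\ m_i)=\beta'Z_p+\beta Z_{p+1}
\end{equation}
for some $p\ge0$ and positive integers $\alpha,\alpha',\beta,\beta'$. Set $R(m,b)=\alpha\beta$ if there is an exceptional pair, and $R(m,b)=0$ otherwise.

This is well defined. Condition~\eqref{eq:exceptional} forces $m_i,m_j>N$, so $i$ and $j$ have the two largest supports. It also forces $b_j\le m_i$ and $b_i>m_j$, so $(j,i)$ is not exceptional. Finally, the ratios $z_p/z_{p+1}$ increase strictly, so $p$ and the coefficients are unique.

\begin{theorem}\label{th:main}
Every Nash equilibrium $\nu$ of every finite game satisfies
\[
d(\nu)\ \ge\ D(m,b)=\max\big\{E(m,b),\ Q(m,b)+R(m,b)\big\}.
\]
Conversely, fix a product distribution $\nu$ and sets $B_i$ with $S_i\subseteq B_i\subseteq A_i$. The games in which $\nu$ is an equilibrium with best-response sets $B_i$ form a nonempty open subset of a linear space, and $d(\nu)=D(m,b)$ for a generic such game.
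\end{theorem}

If $D(m,b)>0$, no equilibrium with these counts is extreme. If $D(m,b)=0$, almost all of them are. No criterion based on these counts can therefore do better.

The correction cannot be omitted. For $m=b=(9,6,2)$ we have $Q=3$ and $E=2$. The pair $(1,2)$ is exceptional, since $(3,5)=Z_1+Z_2$ and $(5,9)=3Z_1+Z_2$ for $N=2$. Hence $R=1$ and $D=4$. Adding an agent who plays a pure action and has four best responses gives $Q=E=0$, and yet the equilibrium is still never extreme.

Minimizing over all counts with given $k$ and $q$ yields a simple criterion.

\begin{theorem}\label{th:count}
In every finite game, a Nash equilibrium with $k\ge3$ randomizing agents and $q$ unused best responses satisfies
\[
d(\nu)\ge\big(2^{k-1}-k-q\big)^+.
\]
Equality is attained for every $k\ge3$ and $q\ge0$.
\end{theorem}

Thus extremality requires one unused best response when three agents randomize, four when four do, and eleven when five do. For $q=0$, regularity moves from the hypothesis of RSY's theorem to its conclusion.

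\begin{corollary}\label{cor:qs}
A quasi-strict Nash equilibrium is extreme if and only if it is regular and has $k\le2$. In particular, a totally mixed equilibrium with $k\ge3$ is never extreme, whatever the payoffs and the numbers of actions.
\end{corollary}

The proofs are in Appendix~\ref{app:action}. The difficulty lies in showing that generic payoffs create no further dependencies among the constraints. Suppose that they do, and view a generic feasible perturbation of $\nu$ as a tensor. An agent's constraints can enter a dependency only if this tensor has deficient rank in her direction. Tensors of deficient rank form small families, and a parameter count shows that, unless the perturbation is unilateral, at most two directions are deficient. All dependencies therefore involve a single pair of agents, and they can be computed exactly.

\section{Generic Games and Pareto Improvements}\label{sec:pareto}

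In a generic game, $b=m$ and \eqref{eq:polygon} holds at every equilibrium. The number $Q$ then determines both the dimension and the scope for Pareto improvements.

\begin{theorem}\label{th:pareto}
Fix the action sets and a support $S$ that has $k\ge3$ and satisfies~\eqref{eq:polygon}. Let $Q=M-1-\sum_im_i(m_i-1)$.
\begin{enumerate}
\item[(i)] In a generic game, every Nash equilibrium $\nu$ with support $S$ has $d(\nu)=Q$. For any group of at most $Q$ agents, some correlated equilibrium makes all of its members strictly better off.
\item[(ii)] If $n>Q$, there is a nonempty open set of games in which a regular equilibrium with support $S$ is Pareto optimal among correlated equilibria.
\end{enumerate}
\end{theorem}

For given $k$, the smallest value of $Q$ is $2^k-2k-1$, attained when each randomizing agent uses two actions.

\begin{corollary}\label{cor:threshold}
Let $3\le k\le n$. If $n\le2^k-2k-1$, then in a generic $n$-agent game every equilibrium with at least $k$ randomizing agents is strictly Pareto dominated by a correlated equilibrium. If $n>2^k-2k-1$, this fails on a nonempty open set of games, provided at least $k$ agents have two or more actions.
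\end{corollary}

Four randomizing agents suffice for $n\le7$, five for $n\le21$, and six for $n\le51$. When all of $n\ge3$ agents randomize, the equilibrium is generically Pareto dominated unless the support sizes are $(2,2,2)$ or $(3,2,2)$, up to order. In these two cases $Q=1$ and part (ii) applies. The proofs, in Appendix~\ref{app:payoff}, count the multipliers that could certify Pareto optimality.

\section{Discussion}

Finiteness is the only assumption on the game in Theorems~\ref{th:main} and~\ref{th:count}. RSY suggest that a continuum of actions may leave even more room for improvement. Without further restrictions, it need not leave any.

Let $A_i=[0,1]$. List the nonconstant products $\prod_{j\ne i}\cos(\pi t_ja_j)$, with integers $t_j\ge0$, as $f_{i,1},f_{i,2},\dots$, and take the continuous utilities
\[
u_i(a)=\sum_{t\ge1}2^{-t}\cos(\pi ta_i)f_{i,t}(a_{-i}).
\]
The uniform distribution is a fully supported equilibrium. If it is the average of two correlated equilibria, each of them has a bounded density $\psi$ under which all incentive constraints bind. For almost every $a_i$, the payoff $\int\psi(a_i,a_{-i})u_i(c,a_{-i})\,da_{-i}$ is then constant in $c$. Hence $\psi(a_i,\cdot)$ is orthogonal to every $f_{i,t}$ and is almost everywhere constant. As this holds for every $i$, we get $\psi=1$. The equilibrium is therefore extreme for every $n\ge2$.

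\appendix

\section{Proofs on the Dimension of the Face}\label{app:action}

We first express $d(\nu)$ through the rank of a linear map. We then reduce the computation of its generic rank to two agents and solve that case. All sets whose dimensions we count are semialgebraic, and we use the standard properties of their dimension under projections and finite unions (Bochnak, Coste, and Roy, 1998, Chapters 2 and 9).

\subsection{The Binding Constraints}

Let $V_i=\R^{S_i}$ and $V=\bigotimes_iV_i=\R^S$, so that $\nu=\bigotimes_i\nu_i$. Subscripts $-i$ and $-ij$ indicate omitted tensor factors. Put $r_i=b_i-1$, fix $a_i^*\in S_i$, and define
\[
F_i\colon V_{-i}\to\R^{r_i},\qquad F_i(\xi)=\big(u_i(c,\xi)-u_i(a_i^*,\xi)\big)_{c\in B_i\setminus\{a_i^*\}}.
\]
Then $F_i(\nu_{-i})=0$. Let $\Phi_F^i=\id\otimes F_i\colon V\to V_i\otimes\R^{r_i}$ and $\Phi_F=(\Phi_F^1,\dots,\Phi_F^n)$.

\begin{lemma}\label{lm:tangent}
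The directions of the smallest face containing $\nu$ are the elements of $\ker\Phi_F$ of total mass zero. Consequently,
\[
d(\nu)=\dim\ker\Phi_F-1=Q(m,b)+\dim\coker\Phi_F.
\]
\end{lemma}

\begin{proof}
A vector $\tau$ is such a direction exactly when it preserves all constraints that bind at $\nu$. That is, $\tau$ vanishes off $S$, has mass zero, and satisfies $g_{i,c,c'}(\tau)=0$ for $c\in S_i$ and $c'\in B_i$. The last condition says that all actions in $B_i$ earn the same payoff against each slice $\tau(c,\cdot)$, which means $\Phi^i_F\tau=0$. Since $\nu\in\ker\Phi_F$ has mass one, the formulas follow by rank--nullity.
\end{proof}

We study $\Phi_F$ for arbitrary integers $m_i\ge1$ and $r_i\ge0$, in two cases. In the \textbf{pointed} case, which arises from games, all $\nu_i\in V_i$ are nonzero. In the auxiliary \textbf{free} case, all $\nu_i$ are zero. Put $\bar V_{-i}=V_{-i}/\R\nu_{-i}$. The tuple $F$ ranges over
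\[
\cF=\bigoplus_i\mathrm{Hom}(\bar V_{-i},\R^{r_i}).
\]
Let $h$, $s$, $h_i$, and $s_{ij}$ be the minima over $\cF$ of the dimensions of, respectively,
\[
\ker\Phi_F,\qquad \coker\Phi_F,\qquad \ker\Phi_F\cap(V_i\otimes\nu_{-i}),\qquad \coker(\Phi_F^i,\Phi_F^j).
\]
There is a nonempty Zariski-open set $\cF^\circ$ on which all these minima are attained and every $F_i$ has maximal rank. Clearly,
\begin{equation}\label{eq:euler}
h=M-\sum_im_ir_i+s,\qquad h\ge h_i,\qquad s\ge s_{ij}.
\end{equation}
In the free case $h_i=0$. In the pointed case, $v\otimes\nu_{-i}\in\ker\Phi_F$ means that $F_j(v\otimes\nu_{-ij})=0$ for all $j\ne i$. These are $\sum_{j\ne i}r_j$ arbitrary linear conditions on $V_i/\R\nu_i$, so
\begin{equation}\label{eq:unilateral}
h_i=1+\Big(m_i-1-\sum_{j\ne i}r_j\Big)^+.
\end{equation}

\subsection{Reduction to Two Agents}

The following lemma is the main step.

\begin{lemma}\label{lm:reduction}
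Suppose that $s\ge1$ and $h>h_l$ for every $l$. Then $r_l<\dim\bar V_{-l}$ for every $l$, and there are agents $i\ne j$ such that $s=s_{ij}$ and
\begin{itemize}
\item in the pointed case, $r_j<m_i$;
\item in the free case, $r_j\le\theta m_i$ for some $\theta\in(0,1]$ with $\theta+1/\theta>M/(m_im_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=1$ in the pointed case and $\kappa=0$ in the free case.

\medskip\noindent\emph{Step 1: the ranks of a generic solution.}
View the image of $\tau\in V$ in $V_i\otimes\bar V_{-i}$ as a matrix. Let $U_i\subseteq V_i$ be its column space, $C_i\subseteq\bar V_{-i}$ its row space, and $\rho_i$ its rank. Then $\Phi^i_F\tau=0$ if and only if $F_i$ vanishes on $C_i$. Put
\[
\sigma_i=m_i-\rho_i,\qquad H=\{i\colon 0\ne\nu_i\in U_i\}.
\]

The pairs $(F,\tau)$ with $F\in\cF^\circ$ and $\Phi_F\tau=0$ form a vector bundle of total dimension $\dim\cF+h$. The data $(\rho,H)$ take finitely many values, so they are constant on some nonempty open semialgebraic subset $\mathcal O$ of this bundle. The projection of $\mathcal O$ to $\cF$ is open. From now on, $(F,\tau)\in\mathcal O$.

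If $\rho_i=0$, a nonempty open subset of $\ker\Phi_F$ lies in $V_i\otimes\nu_{-i}$, contrary to $h>h_i$. So every $\rho_i\ge1$. Hence $F_i$ has a nonzero kernel in $\bar V_{-i}$. As it has maximal rank, $r_i<\dim\bar V_{-i}$ and $\Phi_F^i$ is onto.

Take any $G\in\cF$. Since the rank is constant near $F$, there is a smooth curve $\tau(t)\in\ker\Phi_{F+tG}$ with $\tau(0)=\tau$. Differentiating gives $\Phi_G\tau=-\Phi_F\tau'(0)$. As $G$ varies, $\Phi_G\tau$ runs over $\bigoplus_iU_i\otimes\R^{r_i}$, so this space lies in the image of $\Phi_F$. Therefore
\begin{equation}\label{eq:flanders}
\coker\Phi_F\cong\coker(\Phi_F^i)_{i\colon\sigma_i>0}.
\end{equation}
Since $s\ge1$ and each $\Phi_F^i$ is onto, at least two of the $\sigma_i$ are positive.

\medskip\noindent\emph{Step 2: the shape of a generic solution.}
Let $J$ be the set of agents $i$ such that $j\in H$ for all $j\ne i$. We claim that, for some $v_i\in V_i$,
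\begin{equation}\label{eq:shape}
\tau\in\bigotimes_iU_i+\R\nu+\sum_{i\in J}v_i\otimes\nu_{-i}.
\end{equation}
In the free case, $H=J=\varnothing$ and $\tau\in\bigotimes_iU_i$. In the pointed case, choose a basis of each $V_i$ that contains $\nu_i$ and contains a basis of $U_i$. We have $\tau\in U_i\otimes V_{-i}+V_i\otimes\nu_{-i}$. So every product $e=\bigotimes_ie_i$ of basis vectors occurring in $\tau$ satisfies, for each $i$, either $e_i\in U_i$ or $e_{-i}=\nu_{-i}$. If $e\notin\bigotimes_iU_i$ and $e\ne\nu$, it follows that $e=e_i\otimes\nu_{-i}$ for some $i$, with $e_i\ne\nu_i$. The condition for each $j\ne i$ then gives $\nu_j\in U_j$. Hence $i\in J$, which proves the claim.

Define
\[
\epsilon_i=\one_{i\in J}-\one_{i\in H},\qquad \hat\rho_i=\rho_i+\epsilon_i\ge0,\qquad \gamma_i=\hat\rho_i\sigma_i,\qquad \Pi=\prod_i\rho_i.
\]
Let $\Pi_i$, $\Pi_{ij}$, and $\Pi_L$ be the same product with the indicated factors omitted.

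Let $\pi_i$ consist of $U_i$ together with, if $i\in J$, the coset $v_i+U_i$. The subspace $U_i$ has $(\rho_i-\one_{i\in H})\sigma_i$ parameters and the coset has $\sigma_i$. So $\pi_i$ ranges over a manifold of dimension $\gamma_i$. For $i\in J$ we have $U_i\otimes\nu_{-i}\subseteq\bigotimes_jU_j$. The right side of~\eqref{eq:shape} is therefore an affine space determined by $(\pi_i)_i$, of dimension at most $\Pi+\kappa$.

By~\eqref{eq:shape}, $C_i$ lies in the image $Y_i\subseteq\bar V_{-i}$ of
\[
U_{-i}+\R\sum_{j\in J\setminus\{i\}}v_j\otimes\nu_{-ij}.
\]
This space is determined by $(\pi_j)_{j\ne i}$. The second summand vanishes unless $i\in H$, and $0\ne\nu_{-i}\in U_{-i}$ if $i\in J$. Hence $\dim Y_i\le\Pi_i-\epsilon_i$. Also $\epsilon_i+\epsilon_j\le0$ for $i\ne j$, because $i\in J$ implies $j\in H$. We obtain
\begin{equation}\label{eq:ranks}
\hat\rho_i\le\Pi_i,\qquad \hat\rho_i+\hat\rho_j\le\rho_i+\rho_j\quad(i\ne j).
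\end{equation}

\medskip\noindent\emph{Step 3: two parameter counts.}
Put $w_i=r_i-\Pi_i+\hat\rho_i$. The tensors $\tau$ occurring in $\mathcal O$ form a set of dimension at most $\Pi+\kappa+\sum_i\gamma_i$. Each imposes $\sum_ir_i\rho_i$ independent linear conditions on $F$. Hence
\[
h\le\Pi+\kappa+\sum_i\gamma_i-\sum_ir_i\rho_i.
\]
Substituting~\eqref{eq:euler} and expanding $M=\prod_i(\rho_i+\sigma_i)$ over sets $L$ of agents gives
\begin{equation}\label{eq:first}
\sum_{|L|\ge2}\Pi_L\prod_{i\in L}\sigma_i+(s-\kappa)\ \le\ \sum_i\sigma_iw_i.
\end{equation}

Next fix a set $L$ of agents. The tuples $(F_i)_{i\in L}$ occurring in $\mathcal O$ fill an open set. Each is obtained by choosing $(\pi_j)_j$, then subspaces $C_i\subseteq Y_i$ for $i\in L$, and then maps $F_i$ vanishing on them. The subspace $C_i$ has at most $\rho_i(\Pi_i-\hat\rho_i)$ parameters and imposes $r_i\rho_i$ conditions on $F_i$. There must be at least as many parameters as conditions. When $L=\{i\}$, there is no need to choose $\pi_i$. Therefore
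\begin{equation}\label{eq:second}
\sum_{i\in L}\rho_iw_i\le\sum_j\gamma_j\quad\text{for all }L,\qquad\quad \rho_iw_i\le\sum_{j\ne i}\gamma_j\quad\text{for all }i.
\end{equation}

\medskip\noindent\emph{Step 4: only two ranks are deficient.}
Order the agents so that $t_i=\sigma_i/\rho_i$ is nonincreasing. Then $\sigma_1,\sigma_2>0$. Put $\theta_1=\hat\rho_1/\rho_2$ and $\theta_2=\hat\rho_2/\rho_1$. Using~\eqref{eq:second} with $L=\{i\colon w_i>0\}$, and then~\eqref{eq:ranks}, we get
\begin{align}
\sum_i\sigma_iw_i&\le(t_1-t_2)\rho_1w_1^++t_2\sum_i\rho_iw_i^+
\ \le\ t_1\sum_{j\ge2}\gamma_j+t_2\gamma_1\notag\\
&\le\sigma_1\sigma_2(\theta_1+\theta_2)+\sum_{j\ge3}\sigma_1\sigma_j\Pi_{1j}.\label{eq:upper}
\end{align}
By~\eqref{eq:ranks}, both $\theta_1$ and $\theta_2$ are at most $\Pi_{12}$. Moreover, if one of them is at least $1$, the other is at most $1$. Thus $\theta_1+\theta_2\le\Pi_{12}+1$, and
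\[
\sum_i\sigma_iw_i\le\sigma_1\sigma_2+\sum_{j\ge2}\sigma_1\sigma_j\Pi_{1j}.
\]
The last sum is the contribution of the sets $L=\{1,j\}$ to~\eqref{eq:first}. If $\sigma_3>0$, the set $\{1,2,3\}$ contributes at least $\sigma_1\sigma_2$, and the set $\{2,3\}$ contributes a positive amount. Since $s\ge\kappa$, this contradicts~\eqref{eq:first}. Hence $\sigma_j=0$ for all $j\ge3$, and $s=s_{12}$ by~\eqref{eq:flanders}.

\medskip\noindent\emph{Step 5: the remaining pair.}
Now $\Pi_{12}=N$, where $N=M/(m_1m_2)$. Inequalities~\eqref{eq:first} and~\eqref{eq:upper} give
\[
\eta:=\theta_1+\theta_2-N\ \ge\ \frac{s-\kappa}{\sigma_1\sigma_2}\ \ge\ 0.
\]
The order of agents $1$ and $2$ no longer matters, so we may assume $\theta_1\le1$. By~\eqref{eq:second}, $w_2\le\theta_1\sigma_1$. Consequently,
\[
r_2=w_2+(N-\theta_2)\rho_1\le\theta_1m_1-\eta\rho_1.
\]
In the free case, $\theta_2=1/\theta_1$ and $\eta>0$, which is the assertion.

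In the pointed case, suppose that $r_2\ge m_1$ and $r_1\ge m_2$. The first inequality forces $\theta_1=1$ and $\eta=0$. Then $s=1$ and $N=1+\theta_2\le2$. By~\eqref{eq:euler},
\[
h\le2m_1m_2-m_1r_1-m_2r_2+1\le1,
\]
which contradicts $h>h_1\ge1$. So $r_2<m_1$ or $r_1<m_2$.
\end{proof}

\subsection{Dependencies between Two Agents}

The next lemma explains the sequence $Z_p$. The induction in the first half of its proof is that of Gesmundo, Lysikov, and Steffan (2024). The second half, which shows that there are no other deficient cases, uses Lemma~\ref{lm:reduction}.

\begin{lemma}\label{lm:bridge}
Let $N\ge2$, and let $x,y,x',y'$ be nonnegative integers with $x<y$. For generic linear maps $X_l\colon\R^y\to\R^x$ and $X_l'\colon\R^{x'}\to\R^{y'}$, the map
\[
\Psi=\sum_{l=1}^NX_l\otimes X'_l
\]
is neither injective nor surjective if and only if
\[
(x',y')=\alpha Z_p+\alpha'Z_{p+1},\qquad(x,y)=\beta'Z_p+\beta Z_{p+1}
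\]
for some $p\ge0$ and positive integers $\alpha,\alpha',\beta,\beta'$. In that case $\dim\coker\Psi=\alpha\beta$.
\end{lemma}

\begin{proof}
Let $K_p$ be the closed cone spanned by $Z_p$ and $Z_{p+1}$. Since $z_{p+1}^2-z_pz_{p+2}=1$, integer points of $K_p$ have integer coefficients. The ratios $z_p/z_{p+1}$ increase to the root $\theta^*\in(0,1]$ of $\theta+1/\theta=N$.

We first prove a claim by induction on $p$. Let $(x,y)\in K_p$. If $(x',y')\in K_p$, then the kernel and cokernel of $\Psi$ have dimensions $\alpha'\beta'$ and $\alpha\beta$, where zero coefficients are allowed. Otherwise, $\Psi$ is injective or surjective.

Factor $\Psi=(\id\otimes X')(X\otimes\id)$ through $W=\R^x\otimes\R^N\otimes\R^{x'}$, where $X\colon\R^y\to\R^x\otimes\R^N$ and $X'\colon\R^N\otimes\R^{x'}\to\R^{y'}$ are generic. If $p=0$, then $y\ge Nx$ and $X$ is onto. So $\dim\coker\Psi=x(y'-Nx')^+$. This is zero if $(x',y')\notin K_0$. Otherwise it is $\alpha\beta$, and the kernel has dimension $\alpha\beta+yx'-xy'=\alpha'\beta'$.

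If $p\ge1$, then $y\le Nx$ and $X$ is injective. If $y'>Nx'$, then $(x',y')\notin K_p$ and $\Psi$ is injective. Otherwise $X'$ is onto. Let $P$ be the image of $X$ and $P'$ the kernel of $X'$. The map $\Psi$ and the natural map
\[
\R^x\otimes P'\ \longrightarrow\ \big((\R^x\otimes\R^N)/P\big)\otimes\R^{x'}
\]
have isomorphic kernels and cokernels. Indeed, both kernels are identified with the intersection of $P\otimes\R^{x'}$ and $\R^x\otimes P'$, and both cokernels with the quotient of $W$ by their sum. As $P$ and $P'$ are generic, the new map is a generic map of the same form, with pairs $(Nx-y,x)$ and $(Nx'-y',x')$. This substitution sends $Z_p$ to $Z_{p-1}$ and $Z_{p+1}$ to $Z_p$, so the claim follows by induction.

It remains to show that $(x,y)$ lies in some $K_p$ whenever $\Psi$ is neither injective nor surjective. In that case all four dimensions are positive. Also $x'<y'$, since otherwise a single term $X_1\otimes X_1'$ could be surjective. Consider the free case with
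\[
m=(y,y',N),\qquad r=(Ny'-x',\,x,\,0).
\]
Parametrize $\ker F_1$ by $\xi\mapsto\sum_lX_l'\xi\otimes e_l$, and write $F_2(v\otimes e_l)=X_lv$. Then $\Phi_F^1$ is onto, and the restriction of $\Phi_F^2$ to its kernel is $\Psi$. Thus $h,s\ge1$ and Lemma~\ref{lm:reduction} applies. It shows that $\Phi_F^2$ is onto as well, so $s_{13}=s_{23}=0$. Since $r_1>m_2$, the pair it provides must be $(i,j)=(1,2)$. Hence $x/y\le\theta<\theta^*$, and $(x,y)$ lies in some $K_p$.
\end{proof}

\begin{lemma}\label{lm:pair}
In the pointed case, suppose that $r_j<m_i$ and $r_i\le M_i-1$. Let $\Psi$ be a generic map as above, with
\[
N=M/(m_im_j),\qquad(x,y)=(r_j,\,m_i),\qquad(x',y')=(M_i-1-r_i,\,m_j-1).
\]
Then $s_{ij}=\dim\coker\Psi$. If $\Psi$ is injective, then $h=h_i$.
\end{lemma}

\begin{proof}
Choose a basis $e_1=\nu_{-ij},e_2,\dots,e_N$ of $V_{-ij}$ and put $X_lv=F_j(v\otimes e_l)$. Restrict attention to the nonempty Zariski-open set of $F$ for which $F_i$ and $X_1$ are onto. Let $C\subseteq V_{-i}$ be the kernel of $F_i$. The kernel and cokernel of $(\Phi_F^i,\Phi_F^j)$ are those of
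\[
\Phi_F^j\colon V_i\otimes C\to V_j\otimes\R^{r_j}.
\]
This map sends $V_i\otimes\nu_{-i}$ onto $\nu_j\otimes\R^{r_j}$. It therefore has the same cokernel as the induced map
\[
\Psi_F\colon V_i\otimes(C/\R\nu_{-i})\to\R^{r_j}\otimes(V_j/\R\nu_j).
\]
If $\Psi_F$ is injective, then $\ker\Phi_F\subseteq V_i\otimes\nu_{-i}$. We have $\Psi_F=\sum_lX_l\otimes X_l'$, where $X_l'$ takes the coefficient of $e_l$ modulo $\nu_j$.

It suffices to check that some $\Psi_F$ attains the generic rank. The only restriction on $(X_l)_l$ is $X_1\nu_i=0$. Since $r_j<m_i$, any tuple meets it after a change of basis in $V_i$. For $(X_l')_l$, let $C/\R\nu_{-i}$ be the image of a generic map $\R^{x'}\to\bar V_{-i}$. The composition of this map with the surjection $\bar V_{-i}\to(V_j/\R\nu_j)\otimes V_{-ij}$ is generic, and its components are the $X_l'$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:count} and Corollary~\ref{cor:qs}}

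\begin{proof}[Proof of Theorem~\ref{th:main}]
The games in which each agent $i$ is indifferent over $B_i$ against $\nu_{-i}$ form a linear space, which $u\mapsto F$ maps linearly onto $\cF$. Requiring all other actions to be strictly worse defines a nonempty open subset. By Lemma~\ref{lm:tangent}, $d(\nu)\ge h-1$ on this subset, with equality generically. We must show that $h-1=D$.

By~\eqref{eq:euler} and~\eqref{eq:unilateral}, $h-1=Q+s$ and $h-1\ge E$. If $(i,j)$ is exceptional, Lemmas~\ref{lm:bridge} and~\ref{lm:pair} give $s\ge s_{ij}=R$. Otherwise $s\ge0=R$. Hence $h-1\ge D$.

The reverse inequality is immediate if $h-1=E$ or $s=0$. Otherwise Lemma~\ref{lm:reduction} gives a pair with
\[
s=s_{ij},\qquad r_j<m_i,\qquad r_i<M_i-1,\qquad r_j<M_j-1.
\]
Let $N=M/(m_im_j)$. As $r_l\ge m_l-1$ for every $l$, we get $m_i<Nm_j$ and $m_j<Nm_i$, so $N\ge2$. The map $\Psi$ of Lemma~\ref{lm:pair} is not surjective because $s\ge1$, and it is not injective because $h>h_i$. By Lemma~\ref{lm:bridge}, the pair is exceptional and $s=R$. Thus $h-1=Q+R\le D$.
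\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Order the agents so that $m_1\ge m_2\ge\cdots$. Put
\[
t=2^{k-1}-k-q,\qquad e=\sum_{j=2}^k(m_j-2),\qquad r'=\sum_{j\ge2}r_j.
\]
For the bound we may assume $t\ge1$. We have
\[
r_1+r'=m_1+k-2+e+q,\qquad m_2\le e+2,\qquad M_1\ge2^{k-1}+2^{k-2}e\ge2^{k-1}+2e.
\]
If $m_1-1-r'\ge t$, then $E\ge t$. Otherwise $r'\ge m_1-t$, so $r_1\le2^{k-1}+e-2$. Then $c=M_1-r_1$ satisfies $c\ge e+2\ge m_2$. Using $(m_1-m_2)(c-m_2)\ge0$, we obtain
\begin{align*}
Q+1&\ge m_1c-m_2r'\ge m_2(m_1+c-m_2-r')\\
&=m_2(M_1-m_2-k+2-e-q)\ge m_2t.
\end{align*}
Hence $Q\ge2t-1\ge t$. In both cases $d(\nu)\ge t$.

For sharpness, take $k$ agents with $m=(2^{k-1},2,\dots,2)$, and let $b=m$ except that $b_2=2+q$. Only one support has more than two elements, so $R=0$. Also $E=t^+$ and $Q=t-(k-1+q)$. By Theorem~\ref{th:main}, $d(\nu)=t^+$ is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qs}]
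If $k\ge3$ and $q=0$, then $d(\nu)\ge1$ by Theorem~\ref{th:count}. If $k\le2$ and $q=0$, we may assume that $m_l=1$ and $r_l=0$ for $l\ge3$. Then $\ker\Phi_F=\ker F_2\otimes\ker F_1$. This is one-dimensional exactly when $F_1$ and $F_2$ are both injective on vectors of mass zero. On pairs of such vectors, the Jacobian is the square map $(\xi_1,\xi_2)\mapsto(F_1\xi_2,F_2\xi_1)$. So the condition is equivalent to regularity.
\end{proof}

\section{Proofs on Pareto Improvements}\label{app:payoff}

Throughout this appendix, $m$ has $k\ge3$ and satisfies~\eqref{eq:polygon}. We show that, generically, a linear dependence among payoffs and incentive constraints must involve the payoffs of more than $Q$ agents. Both parts of Theorem~\ref{th:pareto} follow from this.

\subsection{An Auxiliary Inequality}

Let $\phi(\rho)=\prod_i\rho_i-\sum_i\rho_i(\rho_i-1)$, so that $\phi(m)=Q+1$.

\begin{lemma}\label{lm:monotone}
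For integers $1\le\rho_i\le m_i$, we have $\phi(\rho)\le\phi(m)$. The inequality is strict if $\rho_i=1<m_i$ for some $i$. In particular, $Q\ge2^k-2k-1$.
\end{lemma}

The last bound is already proved by RSY.

\begin{proof}
Suppose first that at least three of the $\rho_i$ exceed $1$. Move from $\rho$ to $m$ in unit steps, always raising a smallest coordinate among those with $\rho_i<m_i$. Such a step changes $\phi$ by $\prod_{j\ne i}\rho_j-2\rho_i$. There are three cases.
\begin{itemize}
\item If $\rho_i=1$, the change is at least $6$.
\item If $\rho_i\ge2$ and $\rho_j<m_j$ for some $j\ne i$, then $\rho_j\ge\rho_i$ and a third coordinate is at least $2$. The change is nonnegative.
\item If $\rho_j=m_j$ for all $j\ne i$, then $2\rho_i\le2\sum_{j\ne i}(m_j-1)\le M_i$, and the change is nonnegative. The first inequality follows from~\eqref{eq:polygon}. For the second, $xy\ge2(x-1)+2(y-1)$ when $x,y\ge2$, and each further factor $z$ raises the product by at least $4(z-1)$.
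\end{itemize}
This proves the first two assertions in this case. Taking $\rho_i=\min\{m_i,2\}$ gives $\phi(m)\ge2^k-2k\ge2$.

If instead all coordinates other than two, say $x$ and $y$, equal $1$, then
\[
\phi(\rho)=1-\tfrac12\big((x-y)^2+(x-1)^2+(y-1)^2\big)\le1<\phi(m).\qedhere
\]
\end{proof}

\subsection{Relations among Payoffs and Incentive Constraints}

Restrict all functions to $S$. For a matrix $\Lambda_i$ indexed by $S_i\times S_i$ whose rows have a common sum $\lambda_i$, put $(\Lambda_iu_i)(a)=\sum_{c\in S_i}\Lambda_i(a_i,c)u_i(c,a_{-i})$. Then
\begin{equation}\label{eq:multiplier}
\Lambda_iu_i=\lambda_iu_i-\sum_{c\ne c'}\Lambda_i(c,c')\,g_{i,c,c'}.
\end{equation}
A nonzero tuple $\Lambda$ of such matrices is a \textbf{relation} for $u$ if $\sum_i\Lambda_iu_i$ is constant on $S$, where the constant is required to be zero when all $\lambda_i$ vanish.

If $u$ has an equilibrium with support $S$, the last requirement is automatic, since every $g_{i,c,c'}$ with $c,c'\in S_i$ has expectation zero. By~\eqref{eq:multiplier}, relations then correspond exactly to the nontrivial linear dependencies among $\one$, the $u_i$, and the $g_{i,c,c'}$ with distinct $c,c'\in S_i$.

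\begin{lemma}\label{lm:relations}
For generic $u\in(\R^S)^n$, every relation has more than $Q$ invertible components $\Lambda_i$.
\end{lemma}

\begin{proof}
Fix $L=\{i\colon\lambda_i\ne0\}$ and the coranks $\rho_i$ of the $\Lambda_i$. For $i\notin L$, the matrix $\Lambda_i$ is a map $\R^{m_i}/\R\one\to\R^{m_i}$. So $\rho_i\ge1$, and $\Lambda_i$ has $m_i(m_i-1)-\rho_i(\rho_i-1)$ parameters. For $i\in L$, the number $\rho_i$ is the corank of the induced endomorphism of $\R^{m_i}/\R\one$. So $\rho_i<m_i$, and $\Lambda_i$ has $m_i(m_i-1)+1-\rho_i^2$ parameters.

The map $u\mapsto\sum_i\Lambda_iu_i$ has cokernel $\bigotimes_i\coker\Lambda_i$, and hence rank $M-\prod_i\rho_i$. Each $\Lambda$ thus imposes at least $M-\prod_i\rho_i-\one_{L\ne\varnothing}$ independent linear conditions on $u$. Relations can be rescaled, which removes one parameter. The utilities admitting a relation of the given type therefore form a set of dimension at most $nM+\xi$, where
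\[
\xi=\phi(\rho)-\phi(m)-\sum_{i\in L}(\rho_i-1)-\one_{L=\varnothing}.
\]
We check that $\xi<0$ whenever at most $Q$ components are invertible.
\begin{itemize}
\item If $L=\varnothing$, this follows from Lemma~\ref{lm:monotone}.
\item Suppose that $L\ne\varnothing$ and all $\rho_i\ge1$. Either some $i\in L$ has $\rho_i\ge2$, or some $i\in L$ has $\rho_i=1<m_i$. In both cases Lemma~\ref{lm:monotone} gives $\xi<0$.
\item If exactly $z$ of the $\rho_i$ vanish, with $1\le z\le Q$, then $\phi(\rho)\le0$ and $\xi\le z-Q-1<0$.
\end{itemize}
There are finitely many types, and a semialgebraic set of dimension below $nM$ has null closure.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:pareto} and Corollary~\ref{cor:threshold}}

\begin{proof}[Proof of Theorem~\ref{th:pareto}]
(i) Consider a game in which all equilibria are regular and the conclusion of Lemma~\ref{lm:relations} holds. Let $\nu$ have support $S$, and let $L$ be a set of at most $Q$ agents. A matrix $\Lambda_i$ with $\lambda_i=0$ is singular. Hence $\one$, the $g_{i,c,c'}$ with distinct $c,c'\in S_i$, and the $u_i$ with $i\in L$ are linearly independent on $S$. By Lemma~\ref{lm:tangent}, $d(\nu)=Q$, and the face has a direction $\tau$ with $u_i(\tau)=1$ for all $i\in L$. For small $\varepsilon>0$, the distribution $\nu+\varepsilon\tau$ is the required correlated equilibrium.

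\medskip
(ii) It suffices to treat $A=S$. For larger action sets, we add the open condition that every action outside $S_i$ is strictly dominated.

We first construct one game. Let $u_i=\sum_{j\ne i}f_{ij}(a_i,a_j)$, where each $f_{ij}$ has zero average in each argument. The uniform distribution is an equilibrium. Its Jacobian has zero diagonal blocks of sizes $m_i-1$, and the choice of the $f_{ij}$ makes the other blocks arbitrary. Arrange the coordinates on a circle in consecutive blocks, and rotate by $\max_i(m_i-1)$ places. By~\eqref{eq:polygon}, this is at most half of the circle, so no coordinate stays in its block. Taking this permutation matrix as the Jacobian makes the equilibrium regular.

For each ordered pair $(i,j)$, subtract $2f_{ij}$ from the utility of some third agent. This changes no incentives. Call the resulting game $u^*$. The invertible matrices $\Lambda_i^*=2I-\one\one^{\top}/m_i$ have row sums $1$ and negative off-diagonal entries. The matrix $\Lambda_i^*$ doubles each $f_{ij}$ and fixes functions that do not depend on $a_i$. Thus $\sum_i\Lambda_i^*u_i^*=0$.

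By the implicit function theorem, all games in an open neighborhood $\mathcal U$ of $u^*$ have a regular equilibrium with support $S$. The functions $\one$, $u_i$, and $g_{i,c,c'}$ number $M-Q+n>M$, so each such game has a relation. By Lemma~\ref{lm:relations}, for almost every such game the relation has an invertible component. Hence, for some agent $l$, the rational map
\[
\Theta(\Lambda,t,u_{-l})=\Big(u_{-l},\ \Lambda_l^{-1}\Big(t\one-\sum_{i\ne l}\Lambda_iu_i\Big)\Big)
\]
has an image of positive measure in the space of games. Here $t\in\R$, and $\Lambda$ ranges over tuples of matrices with constant row sums and $\Lambda_l$ invertible. By Sard's theorem, the differential of $\Theta$ is onto at some point. Since $\Theta$ is rational, it is onto on a dense open set.

Consider the arguments that $\Theta$ maps into $\mathcal U$ and for which all $\lambda_i$ are positive and all off-diagonal entries are negative. They form an open set containing $(\Lambda^*,0,u^*_{-l})$, so their image has nonempty interior. In any game in this image, \eqref{eq:multiplier} gives $\sum_i\lambda_iu_i(\mu)\le t$ for every correlated equilibrium $\mu$. Equality holds at the Nash equilibrium with support $S$, which is therefore Pareto optimal.
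\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
In a generic game, all equilibrium supports satisfy~\eqref{eq:polygon}, and there are finitely many supports. The quantity $2^k-2k-1$ increases for $k\ge3$. The first assertion thus follows from Theorem~\ref{th:pareto}(i) and Lemma~\ref{lm:monotone}. The second is Theorem~\ref{th:pareto}(ii), applied to a support in which $k$ agents use two actions and the others use one.

For the remark after the corollary, note that $2^n-2n-1\ge n$ when $n\ge4$. When $n=k=3$, any support sizes satisfying~\eqref{eq:polygon} other than $(2,2,2)$ and $(3,2,2)$ dominate $(3,3,2)$ after reordering. Lemma~\ref{lm:monotone} then gives $Q\ge\phi(3,3,2)-1=3$.
\end{proof}

\end{document}
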